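\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\Q{\mathbb Q}
\def\F{\mathcal F}
\def\Ent{\mathcal H}
\def\e{\varepsilon}
\def\one{\mathbf 1}
\def\dd{\mathbf d}
\def\mui{\mu_{\rm in}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Large deviations for mean-field diffusions with a discontinuous interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Dawson--G\"artner large deviation principle to Brownian particles on a torus whose drift jumps when a statistic $N^{-1}\sum_i g(X^i)$ of the population crosses a threshold. The problem is to find the cost of the flows of measures which stay at the threshold, and the answer depends on the regularity of $g$. If $g$ lies in a suitable Sobolev space, only stable sliding is available, as in finite dimension, and the rate function contains an explicit extra term. If $g\notin H^1$, as for the majority rule, this term disappears and Filippov's convexification gives the exact rate. The latter remains true for any number of intersecting thresholds. For particles on the circle, the two cases cover every bounded Borel function $g$ which changes sign.
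\end{abstract}

\noindent{\bf Key-words}: Large deviations, mean-field interaction, discontinuous statistics, sliding motion, Fisher information.\\
{\bf AMS Class. No}: 60F10, 60K35, 35Q84, 49J45.

\section{Introduction}

We study $N$ Brownian particles on the torus $\T^d=\R^d/\mathbb Z^d$, with empirical measure $\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$, which move according to
\begin{equation}\label{intro}
dX^i_t=\begin{cases}
b_1(X^i_t,\mu^N_t)\,dt+dW^i_t&\hbox{if }\la g,\mu^N_t\ra>0\,,\\
b_2(X^i_t,\mu^N_t)\,dt+dW^i_t&\hbox{if }\la g,\mu^N_t\ra\le0\,.
\end{cases}
\end{equation}
The drifts $b_1,b_2$ are continuous and unrelated to each other, $g$ is a bounded Borel function which changes sign, and $\la g,\mu\ra=\int g\,d\mu$. When $g$ takes the values $\pm1$, the drift is chosen by a majority vote. When $b_1=g$ is a periodic force and $b_2=0$, this is the feedback flashing ratchet of \cite{CDP}.

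If $b_1=b_2=b$, the theorem of Dawson and G\"artner \cite{DG} says that the probability for $\mu^N$ to follow a flow $\mu$ decays exponentially in $N$, with rate
$$\inf\Big\{\frac12\int_0^T\|v_t-b(\cdot,\mu_t)\|_{\mu_t}^2\,dt\ :\ \partial_t\mu=\tfrac12\Delta\mu-\dv(v\mu)\Big\}\,,$$
where $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$. For \eqref{intro}, this formula says nothing about the flows which spend some time on the hyperplane $\{\la g,\mu\ra=0\}$. Near such a flow the system switches very fast. It spends fractions $\theta_1,\theta_2$ of its time in the two regimes and may use a different drift $v_1,v_2$ in each. One then observes the mixture $v=\theta_1v_1+\theta_2v_2$, whose natural cost is $\frac12\sum_s\theta_s\|v_s-b_s\|^2_{\mu}$. With the terminology of Barles, Briani and Chasseigne \cite{BBC}, we call a mixture {\it regular} if neither regime pushes the flow away from the hyperplane, and {\it singular} otherwise.

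This leads to three questions.
\begin{itemize}
\item[1)] Does $\mu^N$ satisfy a large deviation principle (LDP)?
\item[2)] Which mixtures does the rate function admit?
\item[3)] Can one allow several statistics, with thresholds that intersect?
\end{itemize}

The answer to Question 1) is yes for two classes of functions: the {\it Sobolev} statistics, $g\in W^{1,p}$ with $p=2$ if $d=1$, $p>2$ if $d=2$, $p=d$ if $d\ge3$; and the {\it rough} ones, $g\notin H^1$. For $d=1$ there is no other case. For $d\geq2$ the two classes contain all Lipschitz functions and all functions with finitely many values, but we do not treat $g\in H^1\setminus W^{1,p}$.

The two classes give different answers to Question 2). Let $b_\theta=\theta_1b_1+\theta_2b_2$. For a Sobolev statistic only regular mixtures are admitted, and the cost per unit time is
$$\frac12\|v-b_\theta\|_\mu^2+\theta_1\theta_2\,\frac{\la\nabla g\cdot(b_1-b_2),\mu\ra_+^2}{2\|\nabla g\|_\mu^2}\,.$$
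For a rough statistic every mixture is admitted and the second term is absent. The reason is that a small group of particles can then move the statistic back and forth at almost no cost. For instance, a tie which is unstable under the dynamics is exponentially unlikely to last when $g$ is smooth, but lasts with probability $e^{-o(N)}$ under the majority rule.

As to Question 3), we give a positive answer for rough statistics. They can be finitely many, and the drift may jump across the walls of a finite partition of their range into convex cells. A plurality vote among any number of candidates is an example.

Let us compare with earlier work. The extensions of \cite{DG} by Budhiraja, Dupuis and Fischer \cite{BDF} and by Chaintron \cite{Ch} assume that the coefficients are continuous in the measure. Hoeksema, Holding, Maurelli and Tse \cite{HHMT} allow singular kernels, but the drift has to be a Lipschitz function of the resulting averages. In the same way, the coefficients in \cite{DSVZ} are regular functions of the rank. Nyk\"anen \cite{Ny1,Ny2} studies existence and uniqueness for McKean--Vlasov equations whose diffusion coefficient jumps at a threshold, and \cite[Section 2.13]{KM} discusses the limit of a two-state model with discontinuous rates. We know of no earlier LDP for a system such as \eqref{intro}.

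In finite dimension the subject is known as large deviations with discontinuous statistics. Dupuis, Ellis and Weiss \cite{DEW} proved a general upper bound which admits all mixtures, in the manner of Filippov \cite{Fi}. That bound is not sharp: for one flat interface the true rate admits only regular mixtures, as shown by Dupuis and Ellis \cite{DE}, Bou\'e, Dupuis and Ellis \cite{BDE} and Chiang and Sheu \cite{CS}. Our Sobolev case is an infinite-dimensional counterpart of these results, and it uses their idea of obtaining the lower bound from a change of measure which makes the interface attractive. The rough case has no analogue there. We also borrow the relative entropy formulation of large deviations \cite{Ma}, the use of the Fisher information of the $N$-particle law (see for instance \cite{FHM}), and the classical chattering construction of control theory.

Section~\ref{sec:set} contains the assumptions, the two candidate rate functions $I^-$ and $I^+$, and the basic estimates. In Section~\ref{sec:prop} we identify the limits of conditioned systems, which gives the upper bounds, and we show how to steer the system along a prescribed flow. The main results, Theorems~\ref{th:sob} and~\ref{th:rough}, are proved in Section~\ref{sec:ldp}. Section~\ref{sec:1d} gives the full picture on the circle with an explicit example, and Section~\ref{sec:ext} contains an extension and a conjecture.

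\section{A particle system and two actions}\label{sec:set}

We fix $T>0$. Let $\mathcal P$ be the set of probability measures on $\T^d$ with the $1$-Wasserstein distance, and let $\dd$ be the uniform distance on $C([0,T];\mathcal P)$. Measures are identified with their densities, $\|\cdot\|_1$ is the $L^1$ or total variation norm, and $P_t=e^{t\Delta/2}$. The regimes are indexed by a finite set $S$. We assume the following.
\begin{itemize}
\item[{[H0]}] The functions $b_s:\T^d\times\mathcal P\to\R^d$, $s\in S$, are continuous, hence bounded by some $B$. The initial positions are deterministic and $\mu_0^N\to\mui$ in $\mathcal P$.
\item[{[H1]}] The function $g:\T^d\to\R^k$ is bounded and Borel. The sets $K_s$, $s\in S$, are closed and convex, cover $\R^k$, and have nonempty, pairwise disjoint interiors. The Borel map $\sigma:\R^k\to S$ satisfies $y\in K_{\sigma(y)}$ for all $y$.
\item[{[H2]}] For $J\subset S$, if $K_J:=\bigcap_{s\in J}K_s$ contains $\la g,\rho\ra$ for some probability density $\rho$, then it contains $\la g,m_J\ra$ for some smooth positive probability density $m_J$.
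\end{itemize}
The map $\sigma$ breaks ties, and [H2] rules out thresholds placed at the edge of the range of the statistic. By convexity, the interior of $K_s$ meets no other $K_l$. The setting of the introduction is the following special case of [H1]--[H2].
\begin{itemize}
\item[{[H3]}] [H1] holds with $k=1$, $S=\{1,2\}$, $K_1=[0,\infty)$, $K_2=(-\infty,0]$, and both $\{g>0\}$ and $\{g<0\}$ have positive Lebesgue measure.
\end{itemize}
We denote by $\PP^N$ the law of the solution of
$$dX^i_t=b_{\sigma(Y_t^N)}(X^i_t,\mu^N_t)\,dt+dW^i_t\,,\qquad Y^N_t:=\la g,\mu^N_t\ra\,,$$
which exists and is unique by Girsanov's theorem. We set $\chi^N_s(t):=\one_{\{\sigma(Y^N_t)=s\}}$. Thus $\chi^N$ belongs to the set $\Theta$ of measurable maps from $[0,T]$ to the probability vectors on $S$, which is compact and metrizable for the weak-$*$ topology.

\medskip\noindent{\bf Controlled flows.} A {\it controlled flow} on $\T^n$ is a weakly continuous curve $\mu$ of probability measures, together with a Borel field $v$, such that
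\begin{equation}\label{FP}
\partial_t\mu=\tfrac12\Delta\mu-\dv(v\mu)\ \hbox{ in the sense of distributions},\qquad e(t):=\|v_t\|^2_{\mu_t}\in L^1(0,T)\,.
\end{equation}
The Fisher information is $\F(\rho):=4\int|\nabla\sqrt\rho|^2$ if $\sqrt\rho\in H^1$, and $+\infty$ otherwise. We recall that $\|\nabla\rho\|_1\le\F(\rho)^{1/2}$. Throughout, $p$ is an exponent as in the introduction. The H\"older and Sobolev inequalities then give, for $\rho\in\mathcal P$,
\begin{equation}\label{sob}
\|h\|_\rho^2\le C\|h\|_{L^p}^2\big(1+\F(\rho)\big)\,.
\end{equation}

\begin{lem}\label{lem:flow}
Every controlled flow on $\T^n$ satisfies, for $0\le u\le t\le T$,
$$\int_0^Tt^2\F(\mu_t)\,dt\le64\,nT+8T^2\int_0^Te\,,\qquad\|\mu_t-P_{t-u}\mu_u\|_1^2\le\int_u^te\,.$$
In particular $t\mapsto\mu_t$ is continuous from $(0,T]$ to $L^1$.
\end{lem}

\begin{proof}
Let $f_t=P_\lambda\mu_t$ and $q_t=P_\lambda(v_t\mu_t)$ with $\lambda>0$. Then $f$ is positive and smooth in $x$, $\partial_tf=\frac12\Delta f-\dv q$, and $\int|q_t|^2/f_t\le e(t)$ by Jensen's inequality. The entropy $h=\int f\log f\geq0$ satisfies $h'\le-\frac14\F(f)+e$.

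On the circle, a positive function $\varphi$ with mean $M$ satisfies $\int\varphi\log(\varphi/M)\le\max\varphi-M\le\|\varphi'\|_1$. By tensorization of entropy, $h\le\sum_l\|\partial_lf\|_1\le(n\F(f))^{1/2}$. Hence
$$(t^2h)'\le2t\big(n\F(f)\big)^{1/2}-\tfrac14t^2\F(f)+T^2e\le8n-\tfrac18t^2\F(f)+T^2e\,,$$
and integration gives the first bound for $f$. Next, with $\bar f_t=P_{t-u}f_u$,
$$\frac d{dt}\int f\log\frac f{\bar f}=-\frac12\int\Big|\nabla\log\frac f{\bar f}\Big|^2f+\int q\cdot\nabla\log\frac f{\bar f}\le\frac e2\,,$$
and Pinsker's inequality gives the second bound for $f$. Both pass to the limit $\lambda\to0$ by lower semicontinuity. Finally, $\mu_t$ is a locally uniform $L^1$-limit of the continuous curves $P_\e\mu_{t-\e}$.
\end{proof}

\noindent{\bf The two actions.} Given $\mu\in C([0,T];\mathcal P)$, we write $y(t):=\la g,\mu_t\ra$. A pair $(v,\theta)$ with $\theta\in\Theta$ is {\it admissible} for $\mu$ if $\mu_0=\mui$, if \eqref{FP} holds, and if $\theta_s(t)=0$ for a.e.\ $t$ such that $y(t)\notin K_s$. With $b_\theta=\sum_s\theta_sb_s$, we set
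\begin{equation}\label{Im}
I^-(\mu):=\inf_{(v,\theta)}\ \frac12\int_0^T\|v_t-b_{\theta(t)}(\cdot,\mu_t)\|_{\mu_t}^2\,dt\,,
\end{equation}
where the infimum is over admissible pairs and $\inf\emptyset=+\infty$. Under [H3], and when $g\in W^{1,p}$, we also set
\begin{equation}\label{Ip}
I^+(\mu):=\inf_{(v,\theta)}\ \int_0^T\Big\{\frac12\|v_t-b_{\theta(t)}(\cdot,\mu_t)\|_{\mu_t}^2+\theta_1(t)\theta_2(t)\,\kappa(\mu_t)\Big\}\,dt\,,
\end{equation}
where, with $b_s=b_s(\cdot,\rho)$ and $0/0=0$,
\begin{equation}\label{kappa}
\kappa(\rho):=\frac{\la\nabla g\cdot(b_1-b_2),\rho\ra_+^2}{2\|\nabla g\|_\rho^2}=\min\Big\{\frac12\|w-(b_1-b_2)\|^2_\rho\ :\ \la\nabla g\cdot w,\rho\ra\le0\Big\}\,.
\end{equation}
By \eqref{sob} and Lemma~\ref{lem:flow}, $\kappa(\mu_t)$ is well defined for a.e.\ $t$. If $v=\theta_1v_1+\theta_2v_2$, then
\begin{equation}\label{id}
\theta_1\|v_1-b_1\|_\rho^2+\theta_2\|v_2-b_2\|_\rho^2=\|v-b_\theta\|_\rho^2+\theta_1\theta_2\|(v_1-v_2)-(b_1-b_2)\|_\rho^2\,.
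\end{equation}
So $I^-$ is the least cost of all mixtures, and $I^+$ is the least cost of the regular ones, namely those for which
\begin{equation}\label{reg}
\theta_1\theta_2\,\la\nabla g\cdot(v_1-v_2),\mu_t\ra\le0\quad\hbox{for a.e. }t\,.
\end{equation}

\noindent{\bf Changes of measure.} We use the following form of Girsanov's theorem \cite{Le}. If the relative entropy $\Ent(\Q^N|\PP^N)$ is finite, there is an adapted process $V$ such that $X^i-\int_0^\cdot V^i\,dt$ are independent Brownian motions under $\Q^N$, and
\begin{equation}\label{ent}
\Ent(\Q^N|\PP^N)=\frac12\,\E\int_0^T\sum_{i,s}\chi^N_s(t)\,|V^i_t-b_s(X^i_t,\mu^N_t)|^2\,dt\,.
\end{equation}
Conversely, any adapted $V$ bounded by a deterministic function in $L^2(0,T)$ defines such a law. Expectations involving the particles are taken under $\Q^N$.

\begin{lem}\label{lem:tilt}
Assume [H0], [H1] and $\Ent(\Q^N|\PP^N)\le CN$. Let $f^N_t$ be the law of $(X^1_t,\dots,X^N_t)$ under $\Q^N$. For each $\tau>0$ there is $C_\tau$ such that, for all $N$ and all Borel functions $h$,
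\begin{equation}\label{apriori}
\E\int_0^T\sum_i|V^i_t|^2dt+\int_\tau^T\F(f^N_t)\,dt\le C_\tau N\,,\qquad\E\int_\tau^T\la|h|^2,\mu^N_t\ra\,dt\le C_\tau\|h\|_{L^p}^2\,.
\end{equation}
Moreover, if $(\mu,\vartheta)$ is a limit in law of a subsequence of $(\mu^N,\chi^N)$, then almost surely $\vartheta_s(t)=0$ for a.e.\ $t$ such that $\la g,\mu_t\ra\notin K_s$.
\end{lem}

\begin{proof}
The bound on $V$ follows from \eqref{ent}. By It\^o's formula, $f^N$ is a controlled flow on $\T^{dN}$ and $\E\mu^N$ is one on $\T^d$, the drifts being conditional expectations of $V$. The corresponding integrals $\int e$ are $O(N)$ and $O(1)$. Lemma~\ref{lem:flow} and \eqref{sob} give \eqref{apriori}.

The second bound in \eqref{apriori} passes to the limit $\mu$ for continuous $h$, and then extends to bounded Borel $h$. For continuous $\varphi:\T^d\to\R^k$, the quantity $\int_\tau^T\vartheta_s\dist(\la\varphi,\mu_t\ra,K_s)\,dt$ is a bounded continuous function of $(\mu,\vartheta)$. Its expectation at $(\mu^N,\chi^N)$ is at most $C_\tau\|g-\varphi\|_{L^p}$, because $\chi^N_s\dist(Y^N,K_s)=0$. We let $N\to\infty$, then $\varphi\to g$ in $L^p$, then $\tau\to0$.
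\end{proof}

\noindent{\bf Reduction to local estimates.} Define
$$\underline I(\mu):=-\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log\PP^N\big(\dd(\mu^N,\mu)<r\big)\,,$$
and let $\overline I\ge\underline I$ be defined in the same way with $\liminf$. Both functions are lower semicontinuous. The $\frac14$-H\"older seminorm of $\mu^N$ is at most a constant plus the average of those of the $W^i$, which have exponential moments. Since $\mathcal P$ is compact, $\mu^N$ is exponentially tight. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, the inequalities
\begin{equation}\label{goal}
\overline I\le I\le\underline I
\end{equation}
therefore imply that $\mu^N$ satisfies the LDP in $C([0,T];\mathcal P)$ with speed $N$ and good rate function $I$.

\section{Properties of conditioned and steered systems}\label{sec:prop}

We begin with the upper bounds. The difficulty is to obtain \eqref{reg}, since $Y^N$ need not be a semimartingale. We use an integration by parts against $f^N$ in place of Tanaka's formula.

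\begin{pro}\label{pro:up}
Assume [H0], [H1] and $\underline I(\mu)<\infty$. There are $\theta\in\Theta$ and fields $v_s$ such that $(\sum_s\theta_sv_s,\theta)$ is admissible for $\mu$ and
\begin{equation}\label{up}
\frac12\int_0^T\sum_s\theta_s\|v_s-b_s(\cdot,\mu_t)\|_{\mu_t}^2\,dt\le\underline I(\mu)\,.
\end{equation}
If [H3] holds and $g\in W^{1,p}$, they also satisfy \eqref{reg}. Consequently $I^-\le\underline I$ in general, and $I^+\le\underline I$ in the latter case.
\end{pro}

\begin{proof}
\noindent\textsc{Step 1 --} By a diagonal argument, we find a subsequence and radii $r_N\to0$ such that $\Q^N:=\PP^N(\,\cdot\,|\,\dd(\mu^N,\mu)<r_N)$ satisfies $N^{-1}\Ent(\Q^N|\PP^N)\to\underline I(\mu)$. After a further extraction, $\chi^N$ converges in law to some $\vartheta$, and the bounded vector measures
$$j_s^N(\varphi):=\E\int_0^T\chi^N_s(t)\,\frac1N\sum_i\varphi(t,X^i_t)\cdot V^i_t\,dt$$
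converge weakly to some $j_s$. Put $\theta=\E\vartheta$. From \eqref{ent} and $\frac12|V-b|^2\ge\varphi\cdot(V-b)-\frac12|\varphi|^2$ we get, for all continuous fields $\varphi_s$,
$$\sum_s\Big\{j_s(\varphi_s)-\int_0^T\theta_s\,\big\la\varphi_s\cdot b_s(\cdot,\mu_t)+\tfrac12|\varphi_s|^2,\mu_t\big\ra\,dt\Big\}\le\underline I(\mu)\,.$$
By Riesz's theorem, $j_s=\theta_sv_s\mu_t\,dt$ with fields $v_s$ satisfying \eqref{up}. Passing to the limit in It\^o's formula gives \eqref{FP} with $v=\sum_s\theta_sv_s$. Lemma~\ref{lem:tilt} shows that $(v,\theta)$ is admissible.

\medskip\noindent\textsc{Step 2 --} From now on [H3] holds and $g\in W^{1,p}$. We fix $\tau>0$, on which constants may depend, and write $Z=\sum_ig(x_i)$ and $Z_t=NY^N_t$. We claim that
$$R(\e):=\sup_N\ \E\int_\tau^T\one_{\{|Z_t|\le\e\}}\la|\nabla g|^2,\mu^N_t\ra\,dt\longrightarrow0\quad\hbox{as }\e\to0\,.$$
Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,-1]$, $\beta=1$ on $[1,\infty)$ and $\beta'\ge\frac12$ on $[-\frac12,\frac12]$. Set $\beta_\e(z)=\beta(z/\e)$. For a smooth function $\varphi$ and a.e.\ $t$,
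\begin{equation}\label{ibp}
-\frac1N\sum_i\int\beta_\e(Z)\nabla\varphi(x_i)\cdot\nabla_if^N_t=\E\big[\beta_\e(Z_t)\la\Delta\varphi,\mu^N_t\ra\big]+\E\big[\beta_\e'(Z_t)\la\nabla\varphi\cdot\nabla g,\mu^N_t\ra\big]\,.
\end{equation}
This is an integration by parts if $g$ is replaced by $P_\lambda g$, and \eqref{apriori} allows us to let $\lambda\to0$. The left-hand side is bounded by $\|\nabla\varphi\|_\infty(\F(f^N_t)/N)^{1/2}$. So the integral over $(\tau,T)$ of the last term is bounded by a constant $C_\varphi$, independent of $N$ and $\e$. Now
$$\one_{\{|z|\le\e\}}\le4\e\beta_{2\e}'(z)\le C\qquad\hbox{and}\qquad|\nabla g|^2\le2\nabla\varphi\cdot\nabla g+|\nabla(g-\varphi)|^2\,.$$
Hence $R(\e)\le8C_\varphi\,\e+C\|\nabla(g-\varphi)\|_{L^p}^2$, and the claim follows.

\medskip\noindent\textsc{Step 3 --} Let $0\le\psi\in C_c^\infty(\tau,T)$, and let $G_\e$ be the primitive of $\beta_\e$ which vanishes at $-\infty$, so that $|G_\e(z)-z_+|\le\e$. We test the equation of $f^N$ with $\psi\,G_\e(Z)/N$, using the same approximation of $g$. This gives
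\begin{align*}
A_N:=-\int\psi'\,\frac{\E\,G_\e(Z_t)}N\,dt=\int\frac\psi N\sum_i\Big\{&\E\big[\beta_\e(Z_t)\nabla g(X^i_t)\cdot V^i_t\big]\\
&-\frac12\int\beta_\e(Z)\nabla g(x_i)\cdot\nabla_if^N_t\Big\}\,dt\,.
\end{align*}
Choose a smooth $\varphi$ with $\|\nabla(g-\varphi)\|_{L^p}\le\e$. By \eqref{apriori} and the Cauchy--Schwarz inequality, replacing $\nabla g$ by $\nabla\varphi$ on the right costs at most $C\e$. We then apply \eqref{ibp}. Its last term contributes at least $-C\e$, because $0\le\beta_\e'\le C/\e$ and $\nabla\varphi\cdot\nabla g\ge-|\nabla(g-\varphi)|^2$. Since $\dd(\mu^N,\mu)<r_N$, we obtain, as $N\to\infty$,
$$A_N\ge\E\int\psi\,\beta_\e(Z_t)\Big\{\frac1N\sum_i\nabla\varphi(X^i_t)\cdot V^i_t+\frac12\la\Delta\varphi,\mu_t\ra\Big\}\,dt-C\e-o(1)\,.$$
Next we replace $\beta_\e(Z_t)$ by $\chi^N_1(t)$. They differ by at most $\one_{\{|Z_t|\le\e\}}$. Moreover $|\la\Delta\varphi,\mu_t\ra|\le\|\nabla\varphi\|_{\mu_t}\F(\mu_t)^{1/2}$ and $\|\nabla\varphi\|^2_{\mu_t}=\la|\nabla\varphi|^2,\mu^N_t\ra+o(1)$. By the Cauchy--Schwarz inequality, the error is at most $C(R(\e)+\e^2)^{1/2}+o(1)$.

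Approximating $g$ by continuous functions in \eqref{apriori} shows that $\E\int_\tau^T|Y^N-y|\,dt\to0$, so $A_N\to-\int\psi'y_+$. Letting $N\to\infty$ and then $\e\to0$, we find
$$(y_+)'\ge\theta_1\int\nabla g\cdot\big(v_1\mu_t-\tfrac12\nabla\mu_t\big)\quad\hbox{in the sense of distributions on }(\tau,T)\,.$$
On the other hand, \eqref{FP} and \eqref{sob} show that $y$ is absolutely continuous on $[\tau,T]$, with $y'=\int\nabla g\cdot(v\mu_t-\frac12\nabla\mu_t)$. Almost everywhere on $\{y=0\}$ both $y'$ and $(y_+)'$ vanish, and therefore $\theta_1\la\nabla g\cdot(v_1-v),\mu_t\ra\le0$ there. This is \eqref{reg}, since $v_1-v=\theta_2(v_1-v_2)$, and since $\theta_1\theta_2=0$ on $\{y\neq0\}$.
\end{proof}

We turn to the tool for the lower bounds. The particles will be divided into two populations, each of which follows a given flow up to a small displacement governed by a parameter $a\in\R^M$. The drift is designed so that the statistic depends on the present value of $a$ only, and not on its past. This reduces the switching problem to a finite-dimensional one.

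A {\it population} is a quadruple $(\pi,\rho,v,w)$. Here $\pi>0$ is a weight, $(\rho,v)$ is a controlled flow with $\rho_0=\mui$, and $w:[0,T]\times\T^d\to\R^{d\times M}$ is smooth and vanishes for $t$ near $0$. Consider two populations, indexed by $j=1,2$, with $\pi^1+\pi^2=1$. Choose $r_0>0$ such that $|D_x(w^ja)|\le\frac12$ for $|a|\le r_0$, and set
$$\Phi^j_{t,a}(x):=x+w^j(t,x)a\,,\qquad\Psi(t,a):=\sum_j\pi^j\big\la g,(\Phi^j_{t,a})_\#\rho^j_t\big\ra\,,\qquad\nu_t:=\sum_j\pi^j\rho^j_t\,.$$
For $\rho\in W^{1,1}$ we have
\begin{equation}\label{diff}
\|(\Phi_{t,a})_\#\rho-\rho\|_1\le C_w|a|\,\|\rho\|_{W^{1,1}}\,,\qquad(\Phi_{t,a})_\#\rho=\rho-\dv(\rho\,wa)+o(|a|)\ \hbox{ in }L^1\,.
\end{equation}
Both facts are elementary for smooth $\rho$ and extend by density.

A {\it feedback} is a family of Borel maps $\alpha_s:[0,T]\to\R^M$ with $|\alpha_s|\le3$. For $\gamma>0$, a {\it $\gamma$-orbit} of the feedback is a pair $(a,\vartheta)$ with $\vartheta\in\Theta$ and $a(t)=\int_0^t\sum_s\vartheta_s\alpha_s$ such that, for a.e.\ $t$ before $|a|$ reaches $r_0$,
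$$\vartheta_s(t)>0\quad\Longrightarrow\quad\dist\big(\Psi(t,a(t)),K_s\big)\le\gamma\,.$$
Its {\it cost} is
$$\mathcal C:=\frac12\int_0^T\sum_{s,j}\vartheta_s(t)\,\pi^j\,\big\|v^j_t+w^j_t\alpha_s(t)-b_s(\cdot,\nu_t)\big\|^2_{\rho^j_t}\,dt\,.$$

\begin{pro}\label{pro:steer}
Assume [H0], [H1], and fix two populations and a number $c$. Suppose that, for arbitrarily small $r>0$, there are a feedback and a $\gamma>0$ such that every $\gamma$-orbit satisfies $\sup|a|\le r$ and $\mathcal C\le c$. Then $\overline I(\nu)\le c$.
\end{pro}

\begin{proof}
Fix such an $r<r_0$, with its feedback and $\gamma$. Let $w^j=0$ for $t\le2\tau$, and let $0<\e<\tau$. Constants $C$ do not depend on $r$, $\e$ or the feedback.

\medskip\noindent\textsc{Step 1 --} We regularize each population, omitting $j$. Set $\rho^\e_t=P_t\mui$ and $q^\e_t=0$ for $t\le\e$, and
$$\rho^\e_t=P_\e\rho_{t-\e}\,,\qquad q^\e_t=P_\e(v_{t-\e}\rho_{t-\e})\qquad\hbox{for }t>\e\,.$$
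With $v^\e=q^\e/\rho^\e$, this is a controlled flow starting from $\mui$. By Jensen's inequality, $\|v^\e_t\|_{\rho^\e_t}\le\|v_{t-\e}\|_{\rho_{t-\e}}$ and $\F(\rho^\e_t)\le\F(\rho_{t-\e})$ for $t>\e$. As $\e\to0$, we have $q^\e\to v\rho$ in $L^1((0,T)\times\T^d)$, and $\sup_t\|\rho^\e_t-\rho_t\|_1\to0$ by Lemma~\ref{lem:flow}.

For $|a|\le r_0$ let $D=D_x\Phi_{t,a}$. We define $U_s$ by
\begin{gather*}
U_s(t,a,\Phi_{t,a}(x)):=v^\e_t(x)+w(t,x)\alpha_s(t)+\mathcal R(t,a,x)\,,\\
\mathcal R:=(D-{\rm Id})\big(v^\e-\tfrac12\nabla\log\rho^\e\big)+\partial_tw\,a+\tfrac12(D^{-\top}-{\rm Id})\nabla\log\rho^\e-\tfrac12D^{-\top}\nabla\log\det D\,,
\end{gather*}
and we extend it to all $a$ by projecting $a$ on the ball of radius $r_0$. The field $U_s$ is bounded and Lipschitz in $(a,x)$, with constants which depend on $\e$ and belong to $L^2(0,T)$. Since $\mathcal R=0$ for $t\le2\tau$, Lemma~\ref{lem:flow} gives
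\begin{equation}\label{rem}
\int_0^T\sup_{|a|\le r}\|\mathcal R(t,a,\cdot)\|^2_{\rho^\e_t}\,dt\le Cr^2\,.
\end{equation}
The purpose of this definition is the following. If $a'=\sum_s\vartheta_s\alpha_s$, then, as long as $|a|\le r_0$, the curve $(\Phi_{t,a(t)})_\#\rho^\e_t$ solves \eqref{FP} with drift $\sum_s\vartheta_sU_s(t,a(t),\cdot)$. Indeed, $\rho^\e$ solves the continuity equation with velocity $u=v^\e-\frac12\nabla\log\rho^\e$. Its image solves it with the velocity whose value at $\Phi(x)$ is $Du+\partial_tw\,a+wa'$. It remains to add one half of the logarithmic gradient of the image, which equals $D^{-\top}(\nabla\log\rho^\e-\nabla\log\det D)$ at $\Phi(x)$.

\medskip\noindent\textsc{Step 2 --} Split the particles into two deterministic groups, of sizes $(\pi^j+o(1))N$, whose empirical measures $\mu^{N,j}$ both converge to $\mui$ at time $0$. Such a splitting exists by the law of large numbers for a random one. Let $\Q^N$ be the law under which a particle of group $j$ has drift
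$$V^i_t=\sum_s\chi^N_s(t)\,U^j_s(t,a^N(t),X^i_t)\,,\qquad a^N(t):=\int_0^t\sum_s\chi^N_s\alpha_s\,.$$
Then $\Ent(\Q^N|\PP^N)=O(N)$ and the laws of $(\mu^{N,1},\mu^{N,2},a^N,\chi^N)$ are tight. Let $(\tilde\mu^1,\tilde\mu^2,a,\vartheta)$ be a limit point, and $\tilde\mu=\sum_j\pi^j\tilde\mu^j$.

The martingale terms in It\^o's formula are $O(N^{-1/2})$. The drift terms are linear in $\chi^N$, with coefficients which depend continuously in $L^1(0,T)$ on the other variables. Hence, almost surely, $\tilde\mu^j$ solves \eqref{FP} with drift $\sum_s\vartheta_sU_s^j(t,a(t),\cdot)$. This linear equation has a Lipschitz drift, so its solution is unique. By Step 1,
\begin{equation}\label{ident}
\tilde\mu^j_t=(\Phi^j_{t,a(t)})_\#\rho^{j,\e}_t
\end{equation}
until $|a|$ reaches $r_0$. For small $\e$ it follows that $|\la g,\tilde\mu_t\ra-\Psi(t,a(t))|\le\gamma$ until that time. By Lemma~\ref{lem:tilt}, $(a,\vartheta)$ is a $\gamma$-orbit. So $|a|\le r$, formula \eqref{ident} holds on $[0,T]$, and $\dd(\tilde\mu,\nu)<Cr$ if $\e$ is small. As the limit point was arbitrary,
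\begin{equation}\label{conc}
\Q^N\big(\dd(\mu^N,\nu)<Cr\big)\to1\,.
\end{equation}

\noindent\textsc{Step 3 --} By \eqref{ent} and \eqref{ident}, along the same subsequence $N^{-1}\Ent(\Q^N|\PP^N)$ tends to
$$\frac12\,\E\int_0^T\sum_{s,j}\vartheta_s\pi^j\,\big\|v^{j,\e}+w^j\alpha_s+\mathcal R^j-b_s(\Phi^j(\cdot),\tilde\mu_t)\big\|^2_{\rho^{j,\e}_t}\,dt\,.$$
We delete $\mathcal R^j$ and replace $b_s(\Phi^j(\cdot),\tilde\mu_t)$ by $b_s(\cdot,\nu_t)$. By \eqref{rem} and the uniform continuity of $b_s$, the error is at most some $\omega(r)$, independent of $\e$, with $\omega(0+)=0$. The fields $h_s=w\alpha_s-b_s(\cdot,\nu_t)$ are bounded. Expanding the square and using $\sum_s\vartheta_s=1$, we get for each population
$$\int_0^T\sum_s\vartheta_s\|v^\e+h_s\|^2_{\rho^\e_t}\,dt\le\int_0^T\sum_s\vartheta_s\|v+h_s\|^2_{\rho_t}\,dt+C\int_0^T\big(\|q^\e_t-v_t\rho_t\|_1+\|\rho^\e_t-\rho_t\|_1\big)\,dt\,.$$
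Thus $\limsup N^{-1}\Ent(\Q^N|\PP^N)\le c+\omega(r)+r$ for small $\e$. We conclude by \eqref{conc} and the entropy inequality $\log\PP(A)\ge-(\Ent(\Q|\PP)+\log2)/\Q(A)$, letting $r\to0$.
\end{proof}

\section{Two large deviation principles}\label{sec:ldp}

In both proofs the first population follows the target flow. The second one, which we call the {\it committee}, has a small weight $\eta$ and is used to move the statistic. Its flow is built as follows. Given finitely many disjoint compact sets $E_J\subset(0,T]$ and smooth positive densities $m_J$, take a smooth partition of unity in time with $\psi_0=1$ near $0$ and $\psi_J=1$ on $E_J$, and put
\begin{equation}\label{comm}
m_t:=\psi_0(t)P_t\mui+\sum_J\psi_J(t)m_J\,,\qquad u:=m^{-1}\nabla\Delta^{-1}\big(\tfrac12\Delta m-\partial_tm\big)\,.
\end{equation}
Then $(m,u)$ is a controlled flow starting from $\mui$. The density $m$ is smooth and positive for $t>0$, and $u$ is bounded because it vanishes near $t=0$.

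We choose a small parameter $\delta$ first and $\eta$ second. We write $o_\delta(1)$ for a quantity which does not depend on $\eta$ and tends to $0$ with $\delta$, and $o_\eta(1)$ for one which tends to $0$ with $\eta$ when $\delta$ is fixed.

\begin{theo}\label{th:sob}
Assume [H0], [H3] and $g\in W^{1,p}(\T^d)$. Then $\mu^N$ satisfies the LDP in $C([0,T];\mathcal P)$ with speed $N$ and good rate function $I^+$.
\end{theo}

\begin{proof}
By \eqref{goal} and Proposition~\ref{pro:up}, it is enough to show that $\overline I(\mu)\le\mathcal J$, where $\mathcal J$ is the integral in \eqref{Ip} for a given admissible pair $(v,\theta)$. We shall make the hyperplane strictly attractive, so that the system finds the fractions $\theta$ by itself.

\medskip\noindent\textsc{Step 1 --} Choose compact subsets $E_0\subset\{y=0\}$ and $E_*\subset\{y\ne0\}$ of $(0,T]$ such that $E=E_0\cup E_*$ has measure at least $T-\delta$ and $\F(\mu_t)$ is bounded on $E$. Let $m_*$ be a smooth positive density with $\la g,m_*\ra=0$, and let $(m,u)$ be given by \eqref{comm} with $m_t=m_*$ on $E$. Since $g$ is not constant, there is a smooth field $z$ with $\int\nabla g\cdot z=1$. Let $w^2$ be smooth, zero near $t=0$, and equal to $-2z/m_*$ for $t\in E$. None of these objects depends on $\eta$.

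For $t\in E_0$ let $w^*_t$ be the minimizer in \eqref{kappa} for $\rho=\mu_t$. It satisfies $\|w^*_t\|_{\mu_t}\le2B$, and $\|\nabla g\|_{\mu_t}$ is bounded on $E$ by \eqref{sob}. By density, there is a smooth field $w^1$, zero near $t=0$, such that $\int_{E_0}\|w^1_t-w_t^*\|_{\mu_t}^2dt\le\delta^2$ and such that
$$n(t):=\la\nabla g\cdot w^1_t,\mu_t\ra\le\eta$$
on $E_0$ outside a set of measure at most $\delta$. We use the populations $(1-\eta,\mu,v,w^1)$ and $(\eta,m,u,w^2)$, with $M=1$.

For $t\in E$ we have $\Psi(t,0)=(1-\eta)y(t)$, and \eqref{diff} gives $\partial_a\Psi(t,0)=(1-\eta)n(t)-2\eta$. This is at most $-\eta$ when $n(t)\le\eta$. Hence there are $r_1\in(0,r_0)$ and a Borel set $A\subset E_0$, with $|E_0\setminus A|\le2\delta$, such that
\begin{equation}\label{attr}
a\,\Psi(t,a)\le-\tfrac12\eta a^2\qquad\hbox{for }t\in A\,,\ |a|\le r_1\,.
\end{equation}

\noindent\textsc{Step 2 --} Take the feedback $\alpha_1=\theta_2\one_A$, $\alpha_2=-\theta_1\one_A$, together with $r<r_1$ and $\gamma=\eta r/5$. A $\gamma$-orbit satisfies $a'=\one_A(\vartheta_1-\theta_1)$. If $t\in A$ and $r/2\le a(t)\le r$, then $\Psi(t,a(t))<-\gamma$ by \eqref{attr}, so that $\vartheta_1=0$ and $a'\le0$. The symmetric statement holds for negative $a$. Therefore $|a|\le r/2$ on $[0,T]$.

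On $E_*$ the continuous function $|y|$ is bounded below. By \eqref{diff}, $\vartheta=\theta$ there when $r$ is small. So the primitive of $\one_{A\cup E_*}(\vartheta_1-\theta_1)$ is $a$, and this function tends weakly-$*$ to $0$ as $r\to0$, uniformly over the orbits. The coefficients of $\vartheta_s$ in $\mathcal C$ are integrable and do not depend on $r$. We may thus replace $\vartheta$ by $\theta$ on $A\cup E_*$ in $\mathcal C$, with an error at most $\delta$ if $r$ is small.

\medskip\noindent\textsc{Step 3 --} We estimate $\mathcal C$. The committee contributes $o_\eta(1)$, and so does the replacement of $b_s(\cdot,\nu_t)$ by $b_s(\cdot,\mu_t)$. By \eqref{id}, the first population then contributes, on $A\cup E_*$,
$$\frac12\int_{A\cup E_*}\Big\{\|v-b_\theta\|_{\mu_t}^2+\theta_1\theta_2\|w^1-(b_1-b_2)\|^2_{\mu_t}\Big\}\,dt\le\mathcal J+o_\delta(1)\,.$$
The remaining times have measure at most $3\delta$, and there its integrand is at most $\|v_t\|^2_{\mu_t}+B^2$. Proposition~\ref{pro:steer} gives
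$$\overline I\big((1-\eta)\mu+\eta m\big)\le\mathcal J+o_\delta(1)+o_\eta(1)\,.$$
We let $\eta\to0$, using the lower semicontinuity of $\overline I$, and then $\delta\to0$.
\end{proof}

We say that $g:\T^d\to\R^k$ is {\it rough} if $\lambda\cdot g\notin H^1(\T^d)$ for every $\lambda\in\R^k\setminus\{0\}$.

\begin{theo}\label{th:rough}
Assume [H0], [H1], [H2], and that $g$ is rough. Then $\mu^N$ satisfies the LDP in $C([0,T];\mathcal P)$ with speed $N$ and good rate function $I^-$.
\end{theo}

Roughness is used only through the next lemma. It says that the statistic can be given any velocity at an arbitrarily small price.

\begin{lem}\label{lem:lever}
If $g$ is rough, there are smooth maps $z:\T^d\to\R^{d\times k}$ of arbitrarily small $L^2$-norm such that $-\int g\,\dv(z\xi)=\xi$ for all $\xi\in\R^k$.
\end{lem}

\begin{proof}
For $\e>0$, consider the vectors $-\int g\,\dv\zeta$, where $\zeta$ runs over the smooth fields with $\|\zeta\|_{L^2}\le\e$. They form a convex symmetric subset of $\R^k$. If it were a proper subset, it would lie in a half-space $\{\xi:\lambda\cdot\xi\le C\}$ with $\lambda\ne0$, and then $\lambda\cdot g\in H^1$. So it contains the canonical basis, which provides the columns of $z$.
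\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rough}]
Again it is enough to show that $\overline I(\mu)\le\mathcal J$, where $\mathcal J$ is now the integral in \eqref{Im} for an admissible pair $(v,\theta)$. This time the committee imposes the regimes one after another, according to a timetable fixed in advance.

\medskip\noindent\textsc{Step 1 --} For $J\subset S$, choose a compact set $E_J\subset(0,T]$ of times at which $\{s:y(t)\in K_s\}=J$. We do so in such a way that $E=\bigcup_JE_J$ has measure at least $T-\delta$ and $\F(\mu_t)$ is bounded on $E$. Empty sets $E_J$ are discarded. Let $(m,u)$ be given by \eqref{comm} with the densities $m_J$ of [H2]. By convexity,
\begin{equation}\label{inK}
\tilde y(t):=(1-\eta)y(t)+\eta\la g,m_t\ra\in K_J\qquad\hbox{for }t\in E_J\,.
\end{equation}
Fix balls $B(\xi_s,3\varrho)\subset K_s$. Choose a smooth function $\bar y$, bounded by $\|g\|_\infty$, with $|\bar y-\tilde y|\le\varrho$ on $E$. Choose also smooth fields $\tilde b_s$, zero near $t=0$, with $|\tilde b_s(t,x)-b_s(x,\mu_t)|\le\delta$ for $t\in E$. Finally let $\psi(t)\in[0,1]$ be a smooth cut-off, independent of $\eta$, equal to $0$ near $0$ and to $1$ on $E$.

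The parameter is now a pair $(a,c)\in\R^S\times\R^S$. The populations are $(1-\eta,\mu,v,w^1)$ and $(\eta,m,u,w^2)$, where
$$w^1(t,x)(a,c):=\sum_sa_s\tilde b_s(t,x)\,,\qquad w^2(t,x)(a,c):=\frac{\Lambda\psi(t)}{\eta\,m_t(x)}\sum_sc_s\,z(x)\big(\xi_s-\bar y(t)\big)\,.$$
We choose $\Lambda$ and $z$ in this order. By \eqref{diff}, there is $L>0$ such that, for $t\in E$ and small $a$, the displacement of the first population changes $\Psi$ by at most $L\max_s|a_s|$. We set $\Lambda=2L/(\delta\varrho)$. We then take $z$ from Lemma~\ref{lem:lever} with $\Lambda\|z\|_{L^2}\le\eta$. With this choice the committee contributes $o_\eta(1)$ to the cost of any orbit. Since $m$ is smooth, we have for $t\in E$ and small $(a,c)$
\begin{equation}\label{exp}
\Big|\Psi(t,a,c)-\tilde y(t)-\Lambda\sum_sc_s\big(\xi_s-\bar y(t)\big)\Big|\le L\max_s|a_s|+C'|c|^2\,,
\end{equation}
where $C'$ depends on all the preceding choices.

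\medskip\noindent\textsc{Step 2 --} Divide $[0,T]$ into intervals of equal length $h$, so small that each of them meets at most one $E_J$. If such an interval $Q$ meets $E_J$, cut it into consecutive open intervals $Q_s$, $s\in J$, possibly empty, with $|Q_s\cap E|=\int_{Q\cap E}\theta_s$. This is possible since $\sum_{s\in J}\theta_s=1$ a.e.\ on $E_J$. Let $O_s$ be the union of all the $Q_s$, and set
$$a_s(t):=\int_0^t\one_E\,(\one_{O_s}-\theta_s)\,,\qquad c_s(t):=\dist(t,\R\setminus O_s)\,.$$
Then $|a_s|\le h$ and $0\le c_s\le h$, and at most one $c_s(t)$ is nonzero at any time. We take $(a',c')$ as the feedback in every regime, and $\gamma=h^2$. Every orbit then has the parameter $(a,c)$, whose size is $O(h)$.

Let $G=\{t\in E:\max_sc_s(t)\ge\delta h\}$, so that $|E\setminus G|\le2|S|T\delta$. Let $t\in G\cap O_s$ and $\lambda=\Lambda c_s(t)$. Then $Lh\le\lambda\varrho/2$. For small $h$ we also have $\lambda<1$ and $(C'+1)h^2\le\lambda\varrho/2$. By \eqref{exp}, every point within distance $\gamma$ of $\Psi(t,a(t),c(t))$ has the form
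$$(1-\lambda)\tilde y(t)+\lambda\xi\qquad\hbox{with }|\xi-\xi_s|\le2\varrho\,.$$
By \eqref{inK} such a point is interior to $K_s$, so it lies in no other cell. Hence every $\gamma$-orbit has $\vartheta_s=1$ a.e.\ on $G\cap O_s$.

\medskip\noindent\textsc{Step 3 --} On $G\cap O_s$, the field which appears in the cost of the first population is
$$v+\tilde b_s-\sum_l\theta_l\tilde b_l-b_s(\cdot,\nu_t)\,.$$
It differs from $v-b_\theta(\cdot,\mu_t)$ by at most $2\delta+o_\eta(1)$. The complement of $G$ has measure at most $(1+2|S|T)\delta$, and there the corresponding field is bounded by $|v|+3B+2\delta$. Thus $\mathcal C\le\mathcal J+o_\delta(1)+o_\eta(1)$ for all small $h$. We apply Proposition~\ref{pro:steer} and let $\eta\to0$, then $\delta\to0$, as before.
\end{proof}

For example, let $A_0,\dots,A_k$ be a Borel partition of $\T^d$ into sets of positive measure, and let the regime be the index of the set which contains the most particles. The function $g=(\one_{A_1},\dots,\one_{A_k})$ is rough, because an $H^1$ function with finitely many values is constant. The cells are convex. Assumption [H2] holds since the vectors $\la g,m\ra$, for $m$ smooth and positive, form a dense convex subset of the simplex, which therefore contains its centre. So Theorem~\ref{th:rough} applies to the plurality rule, with no regularity of the sets $A_s$.

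\begin{cor}
In both theorems, $\mu^N$ concentrates exponentially fast on the zero set of the rate function. This set consists of the flows $\mu$ for which $(b_\theta(\cdot,\mu_t),\theta)$ is admissible for some $\theta\in\Theta$, with the additional condition $\theta_1\theta_2\la\nabla g\cdot(b_1-b_2),\mu_t\ra\le0$ a.e.\ in the case of Theorem~\ref{th:sob}.
\end{cor}

\begin{proof}
The rate function is good and equals $\underline I$. By Proposition~\ref{pro:up}, the infimum which defines it is therefore attained when it is finite.
\end{proof}

\section{The 1-D case}\label{sec:1d}

\subsection{Classification of the statistics}

\begin{theo}\label{th:1d}
Assume [H0], [H3] and $d=1$. Then $\mu^N$ satisfies the LDP, with rate function $I^+$ if $g\in H^1(\T)$ and $I^-$ otherwise. For a given $g$, the rate function equals $I^-$ for all drifts and initial data if and only if $g\notin H^1(\T)$.
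\end{theo}

The first statement follows from Theorems~\ref{th:sob} and~\ref{th:rough}. For the second, we need an example with $I^+\ne I^-$ for each $g\in H^1$. The next computation provides one, in any dimension.

\subsection{Unstable ties}

Assume [H3]. Let $\mui=m_*$ be smooth and positive with $\la g,m_*\ra=0$, and choose a smooth field $z$ with $n:=-\int g\,\dv(zm_*)>0$. We take
$$b_1=\tfrac12\nabla\log m_*+z\,,\qquad b_2=\tfrac12\nabla\log m_*-z\,,$$
so that each regime reinforces itself. Consider the constant flow $\mu_t\equiv m_*$. The choice $v=\frac12\nabla\log m_*$, $\theta_1=\theta_2=\frac12$ shows that $I^-(\mu)=0$.

Suppose now that $g\in W^{1,p}$, and let $\Gamma=\|\nabla g\|^2_{m_*}$. Then $\kappa(m_*)=2n^2/\Gamma$. Any admissible $v$ satisfies $\la\nabla g\cdot(v-\frac12\nabla\log m_*),m_*\ra=0$, so that $\|v-b_\theta\|_{m_*}^2\ge(\theta_1-\theta_2)^2n^2/\Gamma$. Since $(\theta_1-\theta_2)^2+4\theta_1\theta_2=1$, the integrand in \eqref{Ip} is at least $n^2/(2\Gamma)$, with equality for the above choice. Hence
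$$I^+(\mu)=\frac{Tn^2}{2\Gamma}>0=I^-(\mu)\,,$$
which completes the proof of Theorem~\ref{th:1d}.

On the circle, take $m_*=1$ and $z(x)=-\sin2\pi x$. The particles are then attracted to $0$ in one regime and to $\frac12$ in the other. If $g(x)=\cos2\pi x$, then $n=\pi$ and $\Gamma=2\pi^2$, and staying uniformly distributed has rate $T/4$. If $g(x)={\rm sign}(\cos2\pi x)$, which is the majority rule, the same flow has rate $0$.

\section{An extension, open questions}\label{sec:ext}

\subsection{Drifts which are discontinuous in space}

Theorems~\ref{th:sob} and~\ref{th:rough} remain true if each $b_s$ is the sum of a continuous function of $(x,\mu)$ and a bounded Borel function of $x$. Indeed, by conditioning and the entropy inequality, $\underline I(\mu)$ and $\overline I(\mu)$ are the least lower and upper limits of $N^{-1}\Ent(\Q^N|\PP^N)$ among laws under which $\mu^N\to\mu$ in probability. Approximate the Borel parts, boundedly and in $L^p$, by continuous functions. By \eqref{ent} and \eqref{apriori}, $N^{-1}\Ent(\Q^N|\PP^N)$ converges uniformly over laws for which it is bounded, so $\underline I(\mu)$ and $\overline I(\mu)$ converge. So do $I^\pm(\mu)$, since admissibility and \eqref{reg} do not involve the drifts.

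This covers the ratchet of \cite{CDP}, in which $d=1$, $b_2=0$, and $b_1=g$ is minus the derivative of a nonconstant periodic potential. Its rate function is $I^+$ for a smooth potential and $I^-$ for a sawtooth.

\subsection{A conjecture}

We have not treated statistics in $H^1\setminus W^{1,p}$ when $d\ge2$, intersecting thresholds for Sobolev statistics, or jumps of the diffusion matrix.

For the majority rule of Section~\ref{sec:1d}, it also remains to find the true order of the probability of a lasting tie. In a short time $t$ the vote count fluctuates by $N^{1/2}t^{1/4}$, while the drift changes it by $Nt$. The two effects balance at $t=N^{-2/3}$. On this heuristic ground we conjecture that the logarithm of the probability is of order $-N^{2/3}$.

\end{document}
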